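# THE EXCEPTIONAL POINTS OF FREE DIFFERENTIAL ALGEBRAS

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* Let $\mathcal B'_q=\mathcal B/\mathcal I_q$ be the quotient of a free algebra by the ideal of constants of its twisted derivations, that is, a Nichols algebra of diagonal type. We determine how $\mathcal B'_q$ degenerates as the parameters $q=(q_{ij})$ vary, for any number of generators, in every degree and in every characteristic. A defining relation of degree $\beta$ imposes one monomial constraint $Q_\beta=1$ on the parameters. We prove that these are the only constraints. Up to any given degree, each connected component of a level set of the Hilbert series is open and dense in a coset of a torus, cut out by the constraints of the defining relations. All Betti numbers are constant on it. Its boundary is a union of hypersurfaces, given by an explicit product formula. The ideal, and even the abstract algebra $\mathcal B'_q$, determines the parameters that occur in its constraints up to finitely many possibilities.

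## Introduction.

Let $\mathcal B$ be the free algebra on $\xi_1,\dots,\xi_N$, and $q=(q_{ij})$ a matrix of nonzero parameters. For exceptional values of $q$ the twisted derivations
$$\partial_i(\xi_jx)=\delta_{ij}x+q_{ij}\xi_j\partial_ix$$
have common null vectors of positive degree, called constants. These generate an ideal $\mathcal I_q$. Among the quotients $\mathcal B'_q=\mathcal B/\mathcal I_q$ are the positive parts of quantized Kac–Moody algebras and superalgebras, and of small quantum groups. Frønsdal and Galindo [FG] asked for a classification of the exceptional points, either by the ideal or by the isomorphism class of the quotient.

The problem has been understood at its two ends. Varchenko's determinant formula [V] locates the *first* constants. They were counted in [FG] and [K] in degrees linear in each generator, and in [F1] and [HZ] in all degrees; see also [FlG]. At the other end, the points with a finite root system were classified by Heckenberger [H], and their ideals were found by Angiono [A].

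Between these ends the determinant vanishes identically and gives no information. The treatment of a degree in the presence of lower constants is named as the outstanding difficulty in [FG, 4.1.11] and again in [F1]; further cases are studied in [F2]. Over $\mathbb C$, a theorem of Budur and Wang [BW], combined with [KS], shows that the level sets of the Hilbert series are Boolean combinations of torsion cosets of tori. It does not say which cosets occur.

Three generators already show the difficulty. Put $\sigma_{ij}=q_{ij}q_{ji}$. A cubic constant appears on the surface $\sigma_{12}\sigma_{13}\sigma_{23}=1$. But if $\xi_1$ and $\xi_2$ already satisfy a quadratic relation, nothing happens on that surface [FG, 4.2.2]. So earlier relations can cancel later constraints. It was not known whether they can also create constraints of a new kind, or whether a relation may need several equations in order to persist.

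We show that neither happens. To each degree $\beta\in\mathbb N^N$ is attached the monomial
$$Q_\beta=\prod_iq_{ii}^{\beta_i(\beta_i-1)}\prod_{i<j}\sigma_{ij}^{\beta_i\beta_j}.$$
Our main result, Theorem 1.3.2, says the following, up to any given degree.

*Near any point $q$, the Hilbert series stays constant exactly on the set where $Q_\beta=1$ for the degrees $\beta$ of the minimal relations of $\mathcal B'_q$. Along this set the numbers of relations and of all higher syzygies stay constant too.*

Theorem 1.3.3 tells where the next degeneration takes place, and how many relations it brings, by a product formed from the Hilbert series in lower degrees. No assumption is made about lower constants. Theorem 1.3.5 determines, up to a finite ambiguity, which points have the same ideal and which have isomorphic quotients.

Two things are left undetermined. One is that finite ambiguity. The other is the number of relations in a degree whose constraint is a consequence of the earlier ones. We prove that this number is the same all along the stratum, so that it can be computed at any one point, but we have no closed formula for it.

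Section 1 contains the definitions and the statements. Section 2 is purely topological and holds the new idea. A one-parameter family of intersection complexes is encoded in a single perverse sheaf on the product with $\mathbb C^*$. If the Euler characteristics of the stalks do not jump at some value of the parameter, this sheaf extends cleanly over $0$ and $\infty$. That forces much finer invariants not to jump. The use of clean extensions on $\mathbb C^*$ comes from the Mellin transform of Gabber and Loeser [GL] and Katz [Ka]. A related criterion, for the simplicity of the full direct image of a local system, is in [BLSW].

Section 3 applies this to configuration spaces. Their connection with $\mathcal B'_q$ goes back to Schechtman and Varchenko (see [V]) and to [BFS]. We use it in the form due to Kapranov and Schechtman [KS]. The theorems are proved in Section 4. Section 5 gives consequences and examples.

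## 1. Strata in parameter space.

Here we fix the notation and state the results. The ground field $\mathbf k$ is algebraically closed, of any characteristic. The parameter space is the torus $\mathbb T=(\mathbf k^*)^{N^2}$, with the Zariski topology.

### 1.1. The algebras and their invariants.

*1.1.1.* The free algebra $\mathcal B=\bigoplus\mathcal B(\beta)$ is graded by $\mathbb N^N$. We put $|\beta|=\sum\beta_i$ and order degrees componentwise. A point $q\in\mathbb T$ defines a coproduct
$$\Delta(\xi_{i_1}\cdots\xi_{i_n})=\sum_{A\sqcup B=\{1,\dots,n\}}\Big(\prod_{a\in A,\ b\in B,\ b<a}q_{i_ai_b}\Big)\,\xi_A\otimes\xi_B,$$
where $\xi_A$ is the subword at the positions in $A$. The coefficient of $\xi_i$ in the left factor is the operator $\partial_i$. It depends only on the $i$th row of $q$. The coefficient of $\xi_j$ in the right factor is an operator $\partial'_j$, which depends only on the $j$th column.

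*1.1.2.* Let $S_q$ be the component of the iterated coproduct in which all factors have degree one. Its matrix elements are $\partial_{i_n}\cdots\partial_{i_1}(\xi_{j_1}\cdots\xi_{j_n})$. We define
$$\mathcal I_q=\operatorname{Ker}S_q,\qquad \mathcal B'_q=\mathcal B/\mathcal I_q.$$
For $\mathbf k=\mathbb C$ this agrees with the definition by constants [FG, 1.6.4].

We recall some standard facts; see [FG, Section 1] and [AS]. The space $\mathcal I_q$ is an ideal and a coideal, and lies in total degrees $\ge2$. It is the largest graded subspace of $\bigoplus_{\beta\ne0}\mathcal B(\beta)$ stable under all $\partial_i$, and also the largest one stable under all $\partial'_j$. Transposing $S_q$ has the same effect as reversing all words. Hence the graded dual of the coalgebra $\mathcal B'_q$ is the opposite of the algebra $\mathcal B'_q$.

*1.1.3. Definition.* Put
$$h_\beta(q)=\dim\mathcal B'_q(\beta),\qquad b_{a,\beta}(q)=\dim\operatorname{Tor}_a^{\mathcal B'_q}(\mathbf k,\mathbf k)_\beta .$$
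The *Betti number* $b_{2,\beta}$ counts the elements of degree $\beta$ in a minimal homogeneous set of generators of $\mathcal I_q$. These are the irreducible constants of [FG]. We call $\beta$ a *relation degree* of $q$ if $b_{2,\beta}(q)\ne0$. The inverse of the Hilbert series will be written
$$D=\Big(\sum_\beta h_\beta x^\beta\Big)^{-1}=\sum_\beta D_\beta x^\beta=\prod_{\alpha\ne0}(1-x^\alpha)^{\mu_\alpha}.\tag{1.1}$$
This defines integers $D_\beta$ and $\mu_\alpha$. The bar complex gives $D_\beta=\sum_a(-1)^ab_{a,\beta}$.

### 1.2. Constraints and layers.

*1.2.1.* Let $Q_\beta$ be the monomial defined in the Introduction. It equals $1$ if $|\beta|\le1$. If $\beta=\gamma+n\alpha$, all exponents in $Q_\beta/Q_\gamma$ are divisible by $n$. We write $(Q_\beta/Q_\gamma)^{1/n}$ for the monomial obtained by dividing them by $n$.

*1.2.2. Lemma.* If $b_{a,\beta}(q)\ne0$ for some $a$, then $Q_\beta(q)=1$.

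This necessary condition is known. A proof is included in 3.1.4.

*1.2.3. Definition.* A *layer* is a coset $Z$ of a subtorus of $\mathbb T$. The functions $h_\beta$ and $b_{a,\beta}$ are constructible, so they have general values $h_\beta(Z)$ and $b_{a,\beta}(Z)$ on $Z$. If $Q_\beta$ is not constant on $Z$, define a rational function on $Z$ by
$$\Theta_{Z,\beta}=\prod_{\gamma+n\alpha=\beta}\Big(1-(Q_\beta/Q_\gamma)^{1/n}\Big)^{-D_\gamma\mu_\alpha}.\tag{1.2}$$
The product is over $\gamma\in\mathbb N^N$, $\alpha\in\mathbb N^N\setminus\{0\}$ and $n\ge1$. The exponents come from (1.1) with the general values on $Z$, and factors with exponent zero are omitted.

By the lemma, $D_\beta=0$ here. Thus the exponents depend only on the numbers $h_\gamma(Z)$ with $\gamma<\beta$. Also, $Q_\gamma=1$ on $Z$ whenever $D_\gamma\ne0$. So every monomial that occurs in (1.2) is, on $Z$, a root of $Q_\beta$. Therefore $\Theta_{Z,\beta}$ is a rational function of a single primitive character of the subtorus. Its zeros and poles are disjoint layers of codimension one in $Z$.

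For $Z=\mathbb T$, the function (1.2) is the one that occurs in the determinant formula of [HZ].

### 1.3. The classification.

*1.3.1. Definition.* Let $\Omega$ be a finite set of degrees such that $\gamma\le\beta\in\Omega$ implies $\gamma\in\Omega$. A *stratum* is a connected component of a level set of the map $q\mapsto(h_\beta(q))_{\beta\in\Omega}$. A point $q$ of a layer $Z$ is *ordinary in $Z$* if $h_\beta(q)=h_\beta(Z)$ for all $\beta\in\Omega$. Since $h_\beta$ is the rank of a polynomial matrix, the ordinary points form a dense open subset $Z^\circ$ of $Z$.

**1.3.2. Theorem.** Let $q\in\mathbb T$. Let $Z(q)$ be the connected component through $q$ of the group
$$\{q'\in\mathbb T:\ Q_\beta(q')=1\text{ for every relation degree }\beta\in\Omega\text{ of }q\}.$$
Then the stratum of $q$ is $Z(q)^\circ$. All Betti numbers $b_{a,\beta}$, $\beta\in\Omega$, are constant on it.

The proof is in 4.2.

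**1.3.3. Theorem.** Let $Z$ be a layer, $q\in Z$ and $|\beta|\ge2$. Assume that $h_\gamma(q)=h_\gamma(Z)$ for all $\gamma<\beta$.

(a) If $Q_\beta$ is constant on $Z$, then $b_{a,\beta}(q)=b_{a,\beta}(Z)$ for all $a$, and $h_\beta(q)=h_\beta(Z)$.

(b) If $Q_\beta$ is not constant on $Z$, then $b_{a,\beta}(Z)=0$ for all $a$, $b_{a,\beta}(q)=0$ for $a\ne2$, and
$$h_\beta(q)=h_\beta(Z)-b_{2,\beta}(q).$$
The function $\Theta_{Z,\beta}$ has no pole at $q$, and it vanishes at $q$ if and only if $b_{2,\beta}(q)\ne0$. In characteristic zero, $b_{2,\beta}(q)$ is its order of vanishing:
$$b_{2,\beta}(q)=-\sum D_\gamma\mu_\alpha,\tag{1.3}$$
summed over the triples in (1.2) for which $(Q_\beta/Q_\gamma)^{1/n}$ equals $1$ at $q$.

The proof is in 4.1. The theorem applies to every point and every degree: by 1.3.2, the hypothesis holds for the layer $Z(q)$ formed with $\Omega=\{\gamma:\gamma<\beta\}$.

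*1.3.4. Corollary.* For any layer $Z$, the set $Z\setminus Z^\circ$ is the union of the zeros and poles of the functions $\Theta_{Z,\beta}$, where $\beta\in\Omega$ and $Q_\beta$ is not constant on $Z$. In particular it is a finite union of layers of codimension one, the *walls* of $Z$. The Betti numbers in the degrees of $\Omega$ are constant on $Z^\circ$.

*Proof.* Let $q$ be ordinary. Then 1.3.3 applies to every $\beta\in\Omega$ with $|\beta|\ge2$. In case (b) it gives $b_{2,\beta}(q)=0$. So all Betti numbers take their general values, and no $\Theta_{Z,\beta}$ has a zero or a pole at $q$.

Let $q$ not be ordinary, and choose $\beta\in\Omega$ minimal with $h_\beta(q)\ne h_\beta(Z)$. Case (a) is excluded, and (b) gives $\Theta_{Z,\beta}(q)=0$. ∎

Call a parameter $q_{ij}$ *active* at $q$ if it occurs in $Q_\beta$ for some relation degree $\beta\in\Omega$ of $q$.

**1.3.5. Theorem.** (a) Let $E$ be the set of all $q'$ such that $\mathcal I_{q'}(\beta)=\mathcal I_q(\beta)$ for every $\beta\in\Omega$. The active parameters take only finitely many values on $E$. The connected component of $q$ in $E$ consists of the points of the stratum of $q$ whose active parameters have the same values as at $q$.

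(b) The algebras $\mathcal B'_q$ and $\mathcal B'_{q'}$ are isomorphic if and only if a permutation of the generators carries $\mathcal I_q$ to $\mathcal I_{q'}$.

The proof is in 4.3. Some finite ambiguity is unavoidable: for $N=1$ and $n\geq2$, all primitive $n$th roots of unity give the ideal $(\xi_1^n)$.

## 2. Families of intermediate extensions.

In this section varieties are complex and carry the classical topology. Sheaves have coefficients in $\mathbf k$, and all functors are derived. We use the basic theory of perverse sheaves [BBD], [KaS, Ch. X], which is valid for any field of coefficients. This includes Artin's theorem: for an affine morphism $g$, the functor $g_*$ is right exact and $g_!$ is left exact in the perverse sense.

For a constructible complex $G$, let $\chi(G)$ be the function that assigns to each point the Euler characteristic of the stalk. Two facts will be used repeatedly.

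(i) If $G$ is perverse and $\chi(G)=0$, then $G=0$. Indeed, at a general point of its support $G$ has cohomology in just one degree.

(ii) Let $G$ be perverse, with no subobject or quotient supported at the point $y$. Then $\mathcal H^a(G)_y$ is zero for $a\ge0$. For $a<0$ it is the $a$th cohomology of $G$ on the link of $y$.

"General $t$" means all $t\in\mathbf k^*$ with finitely many exceptions.

### 2.1. Clean complexes.

*2.1.1. Definition.* Let $\mathcal E_t$ be the local system of rank one on $\mathbb C^*$ with monodromy $t$. For a space $Y$, consider the inclusion and the projections
$$\iota:Y\times\mathbb C^*\to Y\times\mathbb P^1,\qquad p:Y\times\mathbb C^*\to Y,\qquad \bar p:Y\times\mathbb P^1\to Y.$$
For a complex $G$ on $Y\times\mathbb C^*$ put $G_t=G\otimes\mathcal E_t$. We call $G$ *clean* if $\iota_!G\to\iota_*G$ is an isomorphism.

Suppose that $Y$ is a variety and $G$ is constructible. The stalk of $\iota_*G$ at a point over $0$ or $\infty$ is, up to shift, the cone of $T-1$, where $T$ is the monodromy on nearby cycles. This has three consequences: $\chi(\iota_*G)=\chi(\iota_!G)$; the complex $G$ is clean exactly when $T$ never has the eigenvalue $1$; and $G_t$ is clean for general $t$.

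If $G$ is perverse and clean, then $p_!G=p_*G$. This complex is perverse, by Artin's theorem.

*2.1.2.* Let $Y$ be an irreducible variety of dimension $d$, and $j:U\to Y$ a smooth affine dense open subset. Let $L$ be a local system of rank one on $U$, and $f:U\to\mathbb C^*$ a morphism. We study the simple perverse sheaves
$$P_t=j_{!*}\big((L\otimes f^*\mathcal E_t)[d]\big),\qquad t\in\mathbf k^*.$$
Let $\Gamma:U\to Y\times\mathbb C^*$ be the graph of $f$, and put $K=\Gamma_{!*}L[d]$.

*2.1.3. Lemma.* For general $t$ one has $P_t=p_!K_t$.

*Proof.* Since $\Gamma$ is an affine embedding, there are exact sequences of perverse sheaves
$$0\to G'\to\Gamma_!L[d]\to K\to0,\qquad 0\to K\to\Gamma_*L[d]\to G''\to0.$$
After twisting by $\mathcal E_t$, for general $t$, all five objects are clean. Applying $p_!=p_*$ then gives exact sequences of perverse sheaves on $Y$. So $p_!K_t$ is a quotient of $j_!(L\otimes f^*\mathcal E_t)[d]$ and a subobject of $j_*(L\otimes f^*\mathcal E_t)[d]$. ∎

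**2.1.4. Proposition.** Assume that $\chi(P_1)=\chi(P_t)$ for general $t$. Then $K$ is clean and $P_1=p_!K$.

*Proof.* Put $\bar K=\iota_{!*}K$. It is simple, and its support is the closure of the graph.

We first show that $\bar p_*\bar K$ is perverse. Over $U$ it equals $L[d]$. Suppose that its lowest nonzero perverse cohomology $G$ is in degree $-a$, with $a\ge1$. Then $G$ is supported outside $U$. The nonzero map $G[a]\to\bar p_*\bar K$ is adjoint to a nonzero map $\bar p^*G[1]\to\bar K[1-a]$. As $\bar p^*G[1]$ is perverse, this forces $a=1$. The map is then onto the simple object $\bar K$, which is impossible because of the supports. The dual argument excludes positive degrees.

Now consider the exact sequences
$$0\to A\to\iota_!K\to\bar K\to0,\qquad 0\to\bar K\to\iota_*K\to B\to0,$$
with $A$ and $B$ supported on $Y\times\{0,\infty\}$. The complex $\bar p_*A$ is perverse, and is zero only if $A$ is. So $p_!K$ is perverse, and there is an exact sequence
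$$0\to\bar p_*A\to p_!K\to\bar p_*\bar K\to0.$$
The last term has $P_1$ as a composition factor.

Twisting by a local system of rank one does not change Euler characteristics with compact supports. By 2.1.3 and the hypothesis, for general $t$,
$$\chi(p_!K)=\chi(p_!K_t)=\chi(P_t)=\chi(P_1).$$
By (i), applied to the direct sum of the remaining composition factors, $P_1$ is the only composition factor of $p_!K$. Hence $p_!K=P_1$ and $A=0$. Finally $\chi(B)=\chi(\iota_*K)-\chi(\iota_!K)=0$, so $B=0$. ∎

### 2.2. The vertex of a cone.

*2.2.1.* Let $\mathbb C^*$ act on a variety. Call a constructible complex $G$ *$c$-equivariant* if its pull-back by the action is isomorphic to $\mathcal E_c\boxtimes G$. This property is preserved by intermediate extensions from invariant subvarieties and by direct images under equivariant maps. If $c\ne1$, the stalk of $G$ at a fixed point is zero.

Let $X=\mathbb C^d$, $d\ge1$, with a linear action of $\mathbb C^*$ with positive weights, and put $Y=X\setminus\{0\}$. Take $U\subset Y$, $L$ and $f$ as in 2.1.2, with $U$ invariant and
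$$f(\lambda x)=\lambda^mf(x),\qquad m\ge0.$$
We now let $P_t$ and $K$ denote the intermediate extensions to $X$ and to $X\times\mathbb C^*$. Let $\mathbb C^*$ act on the latter by $\lambda(x,s)=(\lambda x,\lambda^ms)$. If $c$ is the monodromy of $L$ along $\lambda\mapsto\lambda x$, then $P_t$ and $K_t$ are $ct^m$-equivariant. We write $\pi$ for the projection to the coordinate $s$.

**2.2.2. Theorem.** Assume that $\chi(P_1)=\chi(P_t)$ on $Y$, for general $t$.

(a) If $m=0$, then $\dim\mathcal H^a(P_1)_0=\dim\mathcal H^a(P_t)_0$ for all $a$ and general $t$.

(b) If $m>0$, the stalk of $P_1$ at $0$ is concentrated in degree $-1$. There it equals $\operatorname{Ker}(T-1)$, for a unipotent operator $T$ on a finite dimensional space $\Psi$. In characteristic zero, $T=1$.

*Proof.* Choose a continuous semialgebraic function $\nu$ on $X$, positive on $Y$, with $\nu(\lambda x)=|\lambda|\nu(x)$. Let $\Sigma_r$ be the compact set $\{\nu=r\}$, and $\Sigma=\Sigma_1$. Put
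$$M=\pi_*\big(K|_{\Sigma\times\mathbb C^*}\big).$$
The map $(r,x,s)\mapsto(rx,r^ms)$ identifies $\mathbb R_{>0}\times\Sigma\times\mathbb P^1$ with $Y\times\mathbb P^1$. In these coordinates $K$ is pulled back from $\Sigma\times\mathbb C^*$. By 2.1.4, $K$ is clean over $Y$, so its restriction to $\Sigma\times\mathbb C^*$ is clean. Since $\Sigma$ is compact, *$M$ is clean*.

(a) By 2.1.3 and 2.1.4,
$$H^a(\Sigma,P_t)=H^a_c(\mathbb C^*,M_t),$$
both for general $t$ and for $t=1$. As $m=0$, the complex $M$ is also the direct image of $K|_{Y\times\mathbb C^*}$, so it is algebraically constructible. Cleanness means that its cohomology sheaves have no monodromy eigenvalue $1$ near $0$ and $\infty$. So each perverse cohomology sheaf ${}^p\!H^a(M)_t$ is clean, for $t=1$ and for general $t$. By 2.1.1 it has compactly supported cohomology only in degree zero. Therefore
$$\dim H^a_c(\mathbb C^*,M_t)=\chi_c\big(\mathbb C^*,{}^p\!H^a(M)\big)$$
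for all these $t$. The right side does not depend on $t$, and (ii) gives the result.

(b) Put $K^1=K|_{X\times\{1\}}[-1]$. The finite covering $(\lambda,x)\mapsto(\lambda x,\lambda^m)$ pulls $K$ back to $\mathcal E_c[1]\boxtimes K^1$. So $K^1$ is perverse on $X$, with no subobject or quotient at the origin.

Transport along the arc from $\lambda=1$ to $\lambda=e^{2\pi i/m}$ defines an operator $T$ on the cohomology of $K^1$ over every subset of $X$ stable under the unit circle. It is the monodromy around $|s|=1$. It commutes with the maps in the usual long exact sequences, and $T^m=c$. We denote the generalized eigenspace for the eigenvalue $1$ by the superscript "un".

The complex $M$ is semialgebraically constructible, and locally constant along the circles centred at $0$. So it is locally constant near $0$ and near $\infty$. Being clean, it has no monodromy eigenvalue $1$ there. Scaling identifies $H^*(\Sigma_r,K^1)$, up to shift and compatibly with monodromy, with the stalk of $M$ at $r^{-m}$. Hence
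$$H^*(\Sigma_r,K^1)^{\rm un}=0\qquad\text{for small }r\text{ and for large }r.$$
The case of small $r$ and (ii) show that the stalk of $K^1$ at $0$ has no unipotent part. The case of large $r$ shows the same for the cone of $R\Gamma_c(X,K^1)\to R\Gamma(X,K^1)$. Thus
$$H^*_c(Y,K^1)^{\rm un}=H^*_c(X,K^1)^{\rm un}=H^*(X,K^1)^{\rm un}.$$
Since $X$ is affine, Artin's theorem shows that this graded space is concentrated in degree zero. We call it $\Psi$.

The complex $\pi_!(K|_{Y\times\mathbb C^*})$ has locally constant cohomology, and its fibre is $R\Gamma_c(Y,K^1)[1]$. Only the unipotent part contributes to its cohomology on $\mathbb C^*$. Since $P_1=p_!K$ on $Y$,
$$R\Gamma(\Sigma,P_1)=R\Gamma_c(Y,P_1)[1]=R\Gamma_c(\mathbb C^*,\Psi)[2].$$
The last complex has $\operatorname{Ker}(T-1)$ in degree $-1$, the cokernel in degree $0$, and nothing else. Now apply (ii).

Finally, if $\Psi\ne0$ then $c=1$, so $T^m=1$. In characteristic zero this forces $T=1$ on $\Psi$. ∎

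### 2.3. The dimension of Ψ.

We express $\dim\Psi$ by a product over orbits, in the manner of A'Campo's formula for the zeta function of a monodromy [AC].

*2.3.1. Definition.* Let $m>0$. Let $V$ be one of the spaces $Y$, $Y\times\mathbb C^*$, or $\mathbb C^*$ with the action $s\mapsto\lambda^ms$. All stabilizers are finite. Let $G$ be a $c'$-equivariant complex on $V$, with $c'\ne1$.

If the stabilizer of $z$ has order $e$, let $T_z$ be the monodromy of $\mathcal H^*(G)$ along the loop $\exp(2\pi iu)z$, $0\le u\le1/e$. Then $T_z^e=c'$, so $1-T_z$ is invertible. Write $\operatorname{sdet}$ for the alternating product of determinants on a graded space. The function $\operatorname{sdet}(1-T_z)$ is constructible on the orbit space, and we put
$$\tau(G)=\prod_{v\in\mathbf k^*}v^{\,\chi_c(\{z\in V/\mathbb C^*:\ \operatorname{sdet}(1-T_z)=v\})}.$$

*2.3.2. Lemma.* For $g=p$ and for $g=\pi$, one has $\tau(g_!G)=\tau(G)$.

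*Proof.* By Fubini's theorem for Euler characteristics, it suffices to compare the contributions lying over one orbit of the target. The stabilizer of a point of that orbit is a finite cyclic group, which acts on the fibre. Divide the quotient of the fibre into finitely many open cells, over which the quotient map is a trivial covering and the sheaves $\mathcal H^a(G)$ are constant.

Over a cell of dimension $l$ lie $n$ cells, which the monodromy $T$ permutes cyclically. On each of them $T^n$ acts as $T_z$, for any point $z$ of that cell. So on their cohomology with compact supports,
$$\operatorname{sdet}(1-T)=\operatorname{sdet}(1-T_z)^{(-1)^l}.$$
The lemma follows, because $\operatorname{sdet}$ is multiplicative in long exact sequences. ∎

*2.3.3. Proposition.* In the situation of 2.2.2(b), $\tau(P_t|_Y)^{-1}$ agrees for general $t$ with a rational function of $t$, whose order at $t=1$ is $\dim\Psi$.

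*Proof.* Restrict $K$ to $Y\times\mathbb C^*$. By 2.1.3 and 2.3.2,
$$\tau(P_t|_Y)=\tau(K_t)=\tau(\pi_!K_t)=\operatorname{sdet}\big(1-tT\mid H_c^*(Y,K^1)\big)^{-1}.$$
The unipotent part of $H^*_c(Y,K^1)$ is $\Psi$, in degree zero. ∎

## 3. Configuration spaces.

We now identify the invariants of Section 1 with those of Section 2.

### 3.1. Betti numbers as stalks.

*3.1.1.* Let $X_\beta=\prod_i\operatorname{Sym}^{\beta_i}\mathbb C$ be the space of configurations in the plane with $\beta_i$ points of colour $i$. It is the affine space of $N$-tuples of monic polynomials. The points of a configuration that have the same position form a *cluster*, which has a degree in $\mathbb N^N$. We stratify $X_\beta$ by the degrees of the clusters. The configuration with all points at the origin is denoted $0$.

The open stratum $j:U_\beta\to X_\beta$ is the affine set on which all discriminants $\mathrm{Disc}_i$ and all resultants $\mathrm{Res}_{ij}$ are nonzero. Put
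$$L_\beta=\bigotimes_i\mathrm{Disc}_i^*\,\mathcal E_{-q_{ii}}\otimes\bigotimes_{i<j}\mathrm{Res}_{ij}^*\,\mathcal E_{\sigma_{ij}},\qquad \mathcal F_\beta=j_{!*}L_\beta[|\beta|].$$
Suppose that the points are separated into groups of degrees $\gamma_1,\dots,\gamma_l$, by disjoint discs or by vertical lines. Then the differences of points in different groups have logarithms. On such an open set we therefore have
$$L_\beta\cong L_{\gamma_1}\boxtimes\dots\boxtimes L_{\gamma_l},\qquad \mathcal F_\beta\cong\mathcal F_{\gamma_1}\boxtimes\dots\boxtimes\mathcal F_{\gamma_l}.\tag{3.1}$$

**3.1.2. Proposition.** One has $\dim\mathcal H^{-a}(\mathcal F_\beta)_0=b_{a,\beta}(q)$.

In characteristic zero this is a theorem of Kapranov and Schechtman [KS]. We give a proof along their lines that works over any field.

*3.1.3. Proof.* We may assume $\beta\ne0$. Let $I\subset X_\beta$ be the set of configurations on the imaginary axis. For $G$ perverse and constructible with respect to the stratification, put $\Phi(G)=R\Gamma_c(I,G)$. We claim that $\Phi(G)$ lies in degree zero.

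A stratum with $l$ clusters meets $I$ in real dimension $l$, and on it $G$ lies in degrees $\le-l$. So $\Phi(G)$ lies in degrees $\le0$.

For the other bound let $g=\sum z^2$, summed over the points of the configuration. By rescaling real parts, the set $\{\operatorname{Re}g\le0\}\setminus I$ is identified, compatibly with the strata, with a product that has the factor $(0,1]$. Its compactly supported cohomology vanishes. Hence
$$\Phi(G)=R\Gamma_c(\{s:\operatorname{Re}s\le0\},\,g_!G).$$
By homogeneity $g_!G$ is locally constant away from $0$. For such complexes on $\mathbb C$, the functor on the right is that of vanishing cycles, which is exact in the perverse sense. By Artin's theorem $\Phi(G)$ lies in degrees $\ge0$. This proves the claim, and so $\Phi$ is an exact functor.

The components of $I\cap U_\beta$ are cells indexed by words, so $\Phi(j_!L_\beta[|\beta|])=\mathcal B(\beta)$. By exactness,
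$$\Phi(\mathcal F_\beta)=\mathcal B(\beta)/J(\beta)$$
for a subspace $J(\beta)$, which is zero if $|\beta|=1$.

Filter $X_\beta$ by the number $l$ of distinct real parts. By (3.1), for $G=j_!L_\beta[|\beta|]$ and for $G=\mathcal F_\beta$, the $l$th piece has compactly supported cohomology only in degree $l$. Thus $H^*_c(X_\beta,G)$ is computed by a complex whose $l$th term is, respectively,
$$\bigoplus_{\gamma_1+\dots+\gamma_l=\beta}\ \bigotimes_r\mathcal B(\gamma_r),\qquad\bigoplus_{\gamma_1+\dots+\gamma_l=\beta}\ \bigotimes_r\mathcal B(\gamma_r)/J(\gamma_r),$$
with all $\gamma_r\ne0$. The natural projection is a map of complexes.

The first complex is the Fox–Neuwirth cellular complex of $U_\beta$. Its cells are sequences of vertical lines, each carrying a word. Two adjacent lines merge in one way for each shuffle of their words. Each crossing of colours $i$ and $j$ contributes a factor $-q_{ij}$ from $L_\beta$, and a factor $-1$ from the orientations. So this is the reduced cobar complex of $(\mathcal B,\Delta)$; the computation is carried out in [ETW]. The choice of orientation of the plane is immaterial, since complex conjugation exchanges $L_\beta$ and its dual.

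It follows that $J=\bigoplus J(\beta)$ is a coideal, and that the second complex is the reduced cobar complex of $\mathcal B/J$. Since $S_q$ factors through $\mathcal B/J$, we have $J\subset\mathcal I_q$.

By homogeneity, $R\Gamma_c(X_\beta,\mathcal F_\beta)$ is the costalk at $0$. For $|\beta|\ge2$ this point lies on a stratum of dimension one that is not open, so the costalk lies in degrees $\ge2$. Hence $\mathcal B/J$ has no primitive element of total degree $\ge2$. An element of lowest degree in $\mathcal I_q/J$ would be such an element. Therefore $J=\mathcal I_q$.

By the last remark of 1.1.2, the cobar complex of $\mathcal B'_q$ has cohomology of dimensions $b_{a,\beta}(q)$. Verdier duality and complex conjugation turn the costalk in degree $a$ into the stalk in degree $-a$. ∎

*3.1.4.* By (3.1) and 3.1.2, at a configuration $y$ with clusters of degrees $\gamma_1,\dots,\gamma_l$,
$$\chi(\mathcal F_\beta)(y)=D_{\gamma_1}\cdots D_{\gamma_l}.\tag{3.2}$$
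Under scaling of the plane, $\mathrm{Disc}_i$ has the even degree $\beta_i(\beta_i-1)$ and $\mathrm{Res}_{ij}$ has degree $\beta_i\beta_j$. So $\mathcal F_\beta$ is $Q_\beta(q)$-equivariant. This proves Lemma 1.2.2.

### 3.2. Curves in parameter space.

*3.2.1.* Let $|\beta|\ge2$, and let $X\subset X_\beta$ be the linear subspace of configurations with centre of mass zero. Then $X_\beta=\mathbb C\times X$, and $Y=X\setminus\{0\}$ consists of the centred configurations with at least two clusters.

Given integers $u_{ij}$, consider the curve $q(t)=(q_{ij}t^{u_{ij}})$. Put
$$U=U_\beta\cap X,\qquad L=L_\beta|_U,\qquad f=\prod_i\mathrm{Disc}_i^{\,u_{ii}}\prod_{i<j}\mathrm{Res}_{ij}^{\,u_{ij}+u_{ji}}.$$
The degree $m$ of $f$ satisfies $Q_\beta(q(t))=Q_\beta(q)\,t^m$. After changing the sign of $u$ if necessary, we are in the situation of 2.2.1. The sheaf $P_t$ is $\mathcal F_\beta|_X[-1]$, taken at the point $q(t)$. Hence
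$$\dim\mathcal H^{1-a}(P_t)_0=b_{a,\beta}(q(t)).\tag{3.3}$$

**3.2.2. Proposition.** Let $m>0$. For general $t$, the number $\tau(P_t|_Y)^{-1}$ is the value at $q(t)$ of the product (1.2), formed with the general values of $D_\gamma$ and $\mu_\alpha$ on the curve.

*Proof.* We work at the point $q(t)$, and compute $\tau:=\tau(\mathcal F_\beta|_Y)=\tau(P_t|_Y)^{-1}$. Recall that $D_\beta=0$, and that $Q_\gamma=1$ on the curve whenever $D_\gamma\ne0$.

*Step 1. One orbit.* Let $y\in Y$ have a stabilizer of order $e$, generated by $\zeta=\exp(2\pi i/e)$. Then $y$ has a central cluster of degree $\gamma$, possibly empty, and its outer clusters are permuted freely by $\zeta$. Choose representatives for the orbits of outer clusters. Let $\delta$ be their total degree, so that $\beta=\gamma+e\delta$. Let $W$ be the stalk of $\mathcal F_\delta$ at the configuration they form, and $w$ its Euler characteristic.

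By (3.1), near $y$ we have $\mathcal F_\beta\cong\mathcal F_\gamma\boxtimes\mathcal F_\delta^{\boxtimes e}$, where rotations are used to identify the $e$ outer factors. In these coordinates,
$$\zeta(y_0,y_1,\dots,y_e)=(\zeta y_0,y_e,y_1,\dots,y_{e-1}).$$
There are two isomorphisms $\mathcal F_\beta\to\zeta^*\mathcal F_\beta$ near $y$. The first is transport along the rotation; it induces $T_y$ on the stalk. The second is the product of transport on $\mathcal F_\gamma$ with the cyclic permutation $C$ of the other factors, taken with Koszul signs; it induces $1\otimes C$.

Both are determined by their restrictions to the open stratum, which is connected near $y$. So they differ by a scalar. We evaluate it at a point $(y_0,y_1,\dots,y_1)$ of that stratum. It is the Koszul sign $(-1)^{(e-1)|\delta|}$, times the monodromy of $L_\beta$ along the loop that fixes $y_0$ and turns the outer points through $2\pi/e$. Along this loop $\mathrm{Res}_{ij}$ and $\mathrm{Disc}_i$ have the winding numbers
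$$\frac{\beta_i\beta_j-\gamma_i\gamma_j}{e},\qquad\frac{\beta_i(\beta_i-1)-\gamma_i(\gamma_i-1)}{e}.$$
The second is congruent to $(e-1)\delta_i$ modulo $2$. So the signs cancel, and
$$T_y=(Q_\beta/Q_\gamma)^{1/e}\,(1\otimes C).$$
The operator $C$ on $W^{\otimes e}$ is defined over $\mathbb Z$, and the supertrace of $C^k$ is $w^{\gcd(k,e)}$.

We may therefore lift $\operatorname{sdet}(1-T_y)$, and also (1.2), to power series in $t$ with coefficients in the group ring $\mathbb Z[\mathbf k^*]$. All monomials involved have positive degree in $t$. It suffices to compare logarithms in $\mathbb Q[\mathbf k^*][[t]]$. We have
$$\log\operatorname{sdet}(1-T_y)=-D_\gamma\sum_{k\ge1}\frac1k\,w^{\gcd(k,e)}(Q_\beta/Q_\gamma)^{k/e}.\tag{3.4}$$

*Step 2. Integration over the orbits.* Write $k/e=a/r$ in lowest terms, so that $1/k=(1/a)(r/e)$ and $\gcd(k,e)=e/r$. The orbits that contribute to a given pair $(a,r)$ are those of configurations invariant under the $r$th roots of unity.

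Let $r\ge2$. Such a configuration is automatically centred. The map $z\mapsto z^r$ identifies its outer part with a nonempty configuration in $\mathbb C^*$, of a degree $\eta$ with $\gamma+r\eta=\beta$. This configuration has a stabilizer of order $e/r$, and $w^{e/r}$ is the product of the coefficients of $D$ over its clusters.

If there are $l$ clusters, numbering them in all ways gives $l!\,r/e$ numbered configurations modulo scaling. The space of $l$ distinct numbered points of $\mathbb C^*$, modulo scaling, has Euler characteristic $(-1)^{l-1}(l-1)!$. So the integral of $(r/e)w^{e/r}$ is
$$\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,[(D-1)^l]_\eta=[\log D]_\eta,$$
where $[\ \ ]_\eta$ denotes the coefficient of $x^\eta$.

Let $r=1$. The monomial in (3.4) is then $Q_\beta^a$, and $D_\gamma w^e$ is the product (3.2). The space of $l\ge2$ distinct numbered points of $\mathbb C$, modulo affine maps, has Euler characteristic $(-1)^l(l-2)!$. So the integral of $D_\gamma w^e/e$ is
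$$\sum_{l\ge2}\frac{(-1)^l}{l(l-1)}[(D-1)^l]_\beta=[D\log D-D+1]_\beta=\sum_{\gamma+\eta=\beta}D_\gamma[\log D]_\eta .$$

The two cases combine to give
$$\log\tau=-\sum_{\gcd(a,r)=1}\frac1a\sum_{\gamma+r\eta=\beta}D_\gamma\,[\log D]_\eta\,(Q_\beta/Q_\gamma)^{a/r}.$$
Substitute $[\log D]_\eta=-\sum_{s\alpha=\eta}\mu_\alpha/s$, and put $n=rs$ and $k=as$. The triples $(a,r,s)$ correspond bijectively to the pairs $(k,n)$ of positive integers. Hence
$$\log\tau=\sum_{\gamma+n\alpha=\beta}D_\gamma\mu_\alpha\sum_{k\ge1}\frac1k(Q_\beta/Q_\gamma)^{k/n},$$
which is the logarithm of (1.2). ∎

## 4. Classification of the exceptional points.

### 4.1. Proof of the theorem 1.3.3.

*4.1.1.* We first reduce to a curve. Choose a nonzero Laurent polynomial on $Z$, off whose zeros all $b_{a,\gamma}$ with $\gamma\le\beta$ take their general values. Choose a one-parameter subgroup $t\mapsto(t^{u_{ij}})$ of the subtorus underlying $Z$ on which the monomials of this polynomial have distinct degrees. In case (b), require also that $Q_\beta$ have positive degree $m$. In case (a), $m=0$.

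The curve $q(t)$ lies in $Z$, passes through $q$ at $t=1$, and has the same general Betti numbers as $Z$ in all degrees $\le\beta$.

All clusters of a point of $Y$ have degrees $<\beta$. By the hypothesis and (3.2), $\chi(P_1)=\chi(P_t)$ on $Y$ for general $t$. So Theorem 2.2.2 applies. Moreover, since the two Hilbert series agree below $\beta$, (1.1) gives
$$h_\beta(q)-h_\beta(Z)=-\sum_a(-1)^a\big(b_{a,\beta}(q)-b_{a,\beta}(Z)\big).\tag{4.1}$$

*4.1.2.* Part (a) follows from 2.2.2(a), (3.3) and (4.1).

*4.1.3.* In case (b), $b_{a,\beta}(Z)=0$ by 1.2.2. By 2.2.2(b) and (3.3), $b_{a,\beta}(q)=0$ for $a\ne2$, and $b_{2,\beta}(q)=\dim\operatorname{Ker}(T-1|\Psi)$. This is nonzero exactly when $\Psi\ne0$, and it equals $\dim\Psi$ in characteristic zero. The formula for $h_\beta(q)$ is (4.1).

By 2.3.3 and 3.2.2, $\dim\Psi$ is the order of $\Theta_{Z,\beta}(q(t))$ at $t=1$. By 1.2.3, $\Theta_{Z,\beta}$ is a rational function of one primitive character $v$, which we normalize by $v(q)=1$. On the curve, $v$ is a nonzero power of $t$. So the order at $t=1$ is a positive multiple of the order at $v=1$, and in characteristic zero the two orders are equal. In characteristic zero each factor of (1.2) has only simple zeros, which gives (1.3). ∎

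### 4.2. Proof of the theorem 1.3.2.

*4.2.1.* By 1.2.2, $q$ lies in the group in question, so the layer $Z=Z(q)$ is defined. We show by induction on $\beta\in\Omega$ that $h_\beta(q)=h_\beta(Z)$. For $|\beta|\le1$ this is clear. If $Q_\beta$ is constant on $Z$, use 1.3.3(a). If it is not, then $\beta$ is not a relation degree of $q$, by the definition of $Z$, and 1.3.3(b) gives the equality. Thus $q\in Z^\circ$.

*4.2.2.* By 1.3.4, the Betti numbers in the degrees of $\Omega$ are constant on $Z^\circ$. So every $q'\in Z^\circ$ has the same relation degrees in $\Omega$ as $q$, and $Z(q')=Z$. The sets $Z(q)^\circ$ therefore form a partition of $\mathbb T$. It is finite, because $\Omega$ has finitely many subsets and each group has finitely many components.

Each $Z^\circ$ is irreducible and lies in one level set. It is closed in that level set, being its intersection with $Z$. So the sets $Z^\circ$ are the connected components of the level sets. ∎

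### 4.3. Proof of the theorem 1.3.5.

*4.3.1.* Put $J=\bigoplus_{\beta\in\Omega}\mathcal I_q(\beta)$. Let $E_{\rm row}$ be the closed set of those $q'$ for which $J$ is stable under all $\partial_i$. Let $E_{\rm col}$ be the corresponding set for the $\partial'_j$. By 1.1.1, $E_{\rm row}$ is a product of $N$ varieties, one for each row of $q'$. Likewise $E_{\rm col}$ is a product over the columns.

By 1.1.2, on either set one has $J\subset\mathcal I_{q'}$. Equality in the degrees of $\Omega$ is then the open condition $h_\beta(q')\ge h_\beta(q)$. So $E$ is open both in $E_{\rm row}$ and in $E_{\rm col}$.

Let $E_0$ be an irreducible component of $E$ through $q$. Its closure $\bar E_0$ is an irreducible component of both products. So it is itself a product over the rows, and also a product over the columns.

Take $q'\in\bar E_0$. Replacing the $i$th row of $q$ by that of $q'$ gives a point $q''\in\bar E_0$. Replacing the $j$th column of $q$ by that of $q''$ gives another point of $\bar E_0$. This last point differs from $q$ only in the entry $(i,j)$, where it has the value $q'_{ij}$.

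Now $E_0$ is connected and lies in a level set. By 1.3.2, $\bar E_0\subset Z(q)$. If $q_{ij}$ occurs with exponent $n>0$ in $Q_\beta$, for a relation degree $\beta\in\Omega$, we conclude that $(q'_{ij}/q_{ij})^n=1$. Since $E_0$ is irreducible, every active parameter is constant on it.

All points of $E$ have the same relation degrees in $\Omega$, and $E$ has finitely many irreducible components. This proves the finiteness.

*4.3.2.* Let $E_1$ be the set of points of $Z(q)^\circ$ whose active parameters have the same values as at $q$. It is open in a coset of a coordinate subtorus, so it is irreducible. We have just seen that it contains $E_0$.

The space $\mathcal I_q(\beta)$ depends only on the parameters that occur in $Q_\beta$. So for $q'\in E_1$, the ideal $\mathcal I_{q'}$ contains the minimal generators of $\mathcal I_q$ with degrees in $\Omega$. Hence it contains $J$. As the dimensions agree, $q'\in E$.

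Thus $E_1=E_0$, and only one irreducible component of $E$ passes through $q$. The same holds at every point of $E$, so $E_1$ is a connected component. This proves (a).

*4.3.3.* Connected graded algebras that are finitely generated in degree one and isomorphic as algebras are isomorphic as graded algebras [BZ]. So if $\mathcal B'_q\cong\mathcal B'_{q'}$, there is $g\in GL_N$ with $g\mathcal I_q=\mathcal I_{q'}$.

Let $H$ be the diagonal torus of $GL_N$. It preserves both ideals. So $H$ and $g^{-1}Hg$ are maximal tori of the stabilizer of $\mathcal I_q$, and they are conjugate in that group. We may therefore choose $g$ to normalize $H$, and then to be a permutation matrix. The converse is clear. ∎

## 5. Consequences and examples.

### 5.1. Roots of unity and the classical limit.

*5.1.1.* Frønsdal and Galindo observed that each constraint they had found was a factorization of unity. Theorem 1.3.2 shows that this is always so. Each stratum is smooth, and is dense in a coset of finite order of a subtorus. In particular, the points all of whose parameters are roots of unity are dense in every stratum.

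As $\Omega$ grows, the layers $Z(q)$ decrease, so they stabilize. By 1.3.4, the points of the final layer that have the same full Hilbert series as $q$ are those outside a countable union of walls. They have the same Betti numbers as $q$ in all degrees.

*5.1.2. Corollary.* Let $Z$ be a layer and $q\in Z$. Suppose that every $Q_\beta$ that equals $1$ at $q$ is constant on $Z$. Then the Hilbert series and all Betti numbers at $q$ are the general ones on $Z$.

*Proof.* Use 1.3.3 and induction on $\beta$. In case (b), $b_{2,\beta}(q)=0$ by 1.2.2. ∎

For example, let $q_{ij}=\zeta_{ij}t^{a_{ij}}$, with arbitrary integers $a_{ij}$ and roots of unity $\zeta_{ij}$. Then every $t$ that is not a root of unity gives the same Hilbert series and the same Betti numbers as an indeterminate $t$.

*5.1.3. Corollary.* Let $\mathbf k=\mathbb C$, and suppose that the $q_{ii}$ and $\sigma_{ij}$ generate a torsion-free group. Let $\varphi$ embed this group in the additive group of $\mathbb C$. Put $a_{ii}=\varphi(q_{ii})$, and $a_{ij}=\varphi(\sigma_{ij})/2$ for $i\ne j$. Then $\mathcal B'_q$ has the Hilbert series of $U(\mathfrak n_+)$, where $\mathfrak n_+$ is the positive part of the contragredient Lie algebra with matrix $(a_{ij})$.

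*Proof.* The multiplicative relations among the $q_{ii}$ and $\sigma_{ij}$ define a subtorus $Z$. For $\hbar$ outside a countable set, the point $(e^{\hbar a_{ij}})$ satisfies exactly the same relations. By 5.1.2 both points have the general Hilbert series of $Z$.

For formal $\hbar$ and any symmetric matrix, the rank of $S$ in degree $\beta$ is $\dim U(\mathfrak n_+)_\beta$ [EK, Theorem 3.4 and Corollary 3.5]. The same is then true for complex $\hbar$ outside a countable set. ∎

### 5.2. Syzygies.

For a Kac–Moody algebra, the degrees of all syzygies lie on a quadric given by the Casimir operator. In general the relations alone determine which quadrics have this property.

*5.2.1. Corollary.* Let $b_{a,\beta}(q)\ne0$ for some $a\ge3$. Consider a polynomial of degree at most two on $\mathbb Q^N$ that vanishes at $0$, at the degrees of the generators, and at all relation degrees $\gamma<\beta$. Then it vanishes at $\beta$.

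*Proof.* The polynomial is a linear form in the exponents of the monomial $Q_\gamma$. Form $Z(q)$ with $\Omega=\{\gamma:\gamma<\beta\}$. By 1.3.3(b), $Q_\beta$ must be constant on $Z(q)$. So its exponent vector is a rational combination of the exponent vectors of the $Q_\gamma$, for relation degrees $\gamma<\beta$. ∎

### 5.3. Examples.

In these examples the characteristic is zero.

*5.3.1. Degrees linear in each generator.* Identify such degrees with subsets $s\subset\{1,\dots,N\}$, and let $\beta$ be the whole set. If $Q_\beta$ is not constant on $Z$, then $\Theta_{Z,\beta}=(1-Q_\beta)^r$, where
$$r=[D\log D]_\beta=\sum_{l\ge2}(-1)^l(l-2)!\sum_{\{s_1,\dots,s_l\}}D_{s_1}\cdots D_{s_l}.\tag{5.1}$$
The inner sum is over the partitions of $\{1,\dots,N\}$ into $l$ nonempty sets.

Without lower constants this gives $r=(N-2)!$, which is [FG, Theorem 4.1.2]. With a single lower constraint $Q_s=1$, where $2\le|s|=n<N$, it gives
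$$r=(N-2)!-(n-2)!\,(N-n-1)!.$$
For $N=3$ and $n=2$ we get $r=0$. This explains the cancellation described in the Introduction.

*5.3.2. A degree with repetitions.* Let $N=2$, and let $Z$ be the layer $q_{11}=-1$. At a general point the only relation is $\xi_1^2=0$, so
$$D=(1+x_1)^{-1}-x_2 .$$
Put $v=\sigma_{12}q_{22}$. Formula (1.2) gives
$$\Theta_{Z,(1,2)}=1-v,\qquad\Theta_{Z,(2,2)}=1,\qquad\Theta_{Z,(2,3)}=\frac{1+v^3}{1-v^2}=\frac{1-v+v^2}{1-v}.$$
Away from the walls of lower degree, there is thus never a relation in degree $(2,2)$. In degree $(2,3)$ there is one relation if $v$ is a primitive sixth root of unity, and none otherwise; compare the list of relations in [A]. The pole at $v=1$ lies on a wall of lower degree, as 1.3.3(b) requires.

*5.3.3. A dependent constraint.* Let $N=4$, and impose $Q_s=1$ for the four subsets $s$ with three elements. Then $Q_{1234}^2=1$, and the group so defined has two components, distinguished by the sign of $Q_{1234}$. On both, the degree $1234$ falls under 1.3.3(a).

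Where $Q_{1234}=-1$, all Betti numbers in this degree vanish. Where $Q_{1234}=1$, the four cubic constants satisfy the syzygy found in [FG, 3.3.4]. The sum in (5.1) would be $-2$ there. So formula (1.3) does not extend to case (a).
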